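\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,longtable,array}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\nrd}{nrd}

\title{The Fermat equation over real quadratic fields\\ and traces on Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

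\begin{abstract}
We prove Fermat's Last Theorem, for every exponent $n\geq 4$, over $\Q(\sqrt d)$ for all squarefree $2\leq d\leq 100$ other than $5,17,33,41,57,89$. This settles eight of the twelve fields left open by Michaud-Jacobs. The main step replaces spaces of Hilbert newforms of dimension up to $112832$ by Shimura curves of genus at most $10$, whose Hecke eigenvalues we recover from class numbers of imaginary quadratic fields. We also treat all exponents $n>3$ divisible by $3$ over every real quadratic field.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K=\Q(\sqrt d)$ be a real quadratic field. A solution of the Fermat equation
\begin{equation}\label{fermat}
x^n+y^n=z^n,\qquad x,y,z\in K,
\end{equation}
is \emph{non-trivial} if $xyz\ne0$. One expects that there are none when $n\geq4$. Jarvis and Meekin \cite{JM} proved this for $d=2$, and Freitas and Siksek \cite{FS2} for $d=79$ and for squarefree $3\le d\le 23$ with $d\neq5,17$. For sufficiently large prime exponents it is known for five-sixths of all $d$ by \cite{FS1}, and for a set of density one by recent work of Freitas and Kraus \cite{FK}. Our concern is with all exponents.

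Michaud-Jacobs \cite[Theorem 1]{MJ} obtained the full statement for all squarefree $26\le d\le97$ with twelve exceptions, which are of three kinds.
\begin{itemize}
\item For $d=39,70,78,95$ the spaces of Hilbert newforms, of dimensions up to $15808$, $10720$, $90528$ and $112832$, were beyond computation.
\item For $d=34,55,86,97$ one prime exponent remained, namely $23,23,31,17$ respectively \cite[Theorem 2]{MJ}.
\item For $d=33,41,57,89$ some newform gives no bound on the exponent, and the result was obtained for prime exponents up to $10^7$ \cite[Theorem 3]{MJ}.
\end{itemize}
We remove the exceptions of the first two kinds.

\begin{main}\label{thm1}
Let $d$ be squarefree, with $2\le d\le100$ and $d\notin\{5,17,33,41,57,89\}$. Then \eqref{fermat} has no non-trivial solutions over $\Q(\sqrt d)$ for any $n\geq4$.
\end{main}

The new cases are $d=34,39,55,70,78,86,95,97$. We are not able to settle the six excluded fields. Our second result holds for all $d$, but only for a third of the exponents.

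\begin{main}\label{thm2}
Let $n>3$ be divisible by $3$. Then \eqref{fermat} has no non-trivial solutions over any real quadratic field.
\end{main}

The spaces in \cite{MJ} are large because the Frey curve has additive reduction. When $2$ ramifies, however, this curve is a twist of a semistable curve at each prime separately, although no global twist need be semistable. Local twists disappear on restriction from $\mathrm{GL}_2$ to $\mathrm{SL}_2$. All the forms that matter therefore occur on a single Shimura curve, attached to the norm one group of a maximal order. For $d=39,70,78,95$ its genus is $2,9,6,10$. A trace formula of Eichler's type, together with the action of $\mathrm{Gal}(K/\Q)$, then gives enough eigenvalues to eliminate every form. The whole calculation is recorded in the appendix and can be checked by hand.

In Section 2 we determine the local behaviour of the newform attached to a solution. Section 3 proves the trace formula, and Section 4 applies it to $d=39,70,78,95$. In Section 5 we deal with $d=34,55,86,97$ by a descent for regular primes. Section 6 proves Theorem \ref{thm2}.

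\section{The Frey Curve}

Over real quadratic fields, \eqref{fermat} has no non-trivial solutions for $n=4,6,9$ (Aigner), $n=5,7,11$ (Gross and Rohrlich \cite{GR}) or $n=13$ (Tzermias); see \cite[\S1]{FS2}. For Theorem \ref{thm1} it is therefore enough to consider
\begin{equation}\label{fp}
a^p+b^p+c^p=0,\qquad a,b,c\in K,\quad abc\neq0,
\end{equation}
with $p\geq17$ prime.

In Sections 2--4 we assume that $d\in\{39,70,78,95\}$. We write $2\OK=\fp^2$, and $n_\fq$ for the norm of an ideal $\fq$. The class number of $K$ is $2$. The ideal $\fp$ is not principal, because $5$ or $13$ divides $d$, and $\pm2$ are non-squares modulo these primes. We may thus scale $a,b,c$ to be integral with no common odd prime factor. The Frey curve
\[E:\ Y^2=X(X-a^p)(X+b^p)\]
has discriminant $16(abc)^{2p}$, and this model is minimal and semistable away from $\fp$.

For a Hilbert newform $\ff$ of parallel weight $2$ with central character $\omega$, and a prime $\fq$ not dividing its level, put $b_\fq=a_\fq(\ff)^2/\omega(\fq)$.

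\begin{lemma}\label{frey}
Suppose \eqref{fp} has a solution with $p\ge17$. Then there is a Hilbert newform $\ff$ of parallel weight $2$ which is unramified away from $\fp$ and is a twist of Steinberg at $\fp$, and a prime $\varpi\mid p$, such that
\[
b_\fq\equiv0\text{ or }16 \pmod\varpi\ \text{ if } n_\fq=3,\qquad
b_\fq\equiv4,\ 36\text{ or }100 \pmod\varpi\ \text{ if } n_\fq=9 .
\]
\end{lemma}

\begin{proof}
The curve $E$ is modular \cite{FLS}. By \cite[Theorem 3.1]{MJ}, $\overline\rho_{E,p}$ is irreducible whenever $26\le d\le 97$ and $p\ge17$. Level-lowering (\cite[Theorem 7]{FS1}, \cite[Theorem 2.4]{MJ}) removes each multiplicative prime at which $p$ divides the valuation of the minimal discriminant. So $\overline\rho_{E,p}\sim\overline\rho_{\ff,\varpi}$, where the level of $\ff$ is a power of $\fp$. Let $\fq\mid3$. If $E$ is multiplicative at $\fq$, then $b_\fq\equiv(n_\fq+1)^2$. Otherwise $b_\fq\equiv a_\fq(E)^2$, where $|a_\fq(E)|\le2\sqrt{n_\fq}$ and, because of the $2$-torsion, $a_\fq(E)\equiv n_\fq+1\pmod 4$. This gives the congruences.

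As $n_\fp=2$, one of $a,b,c$ has valuation at $\fp$ exceeding that of the other two, say by $k\geq1$. Then $v_\fp(j(E))=16-2pk$ is negative and prime to $p$. By the theory of the Tate curve, $p$ divides the order of $\overline\rho_{E,p}(I_\fp)$.

Suppose that $\ff$ is not a twist of Steinberg at $\fp$. By local--global compatibility, the projective image of $I_\fp$ under $\rho_{\ff,\varpi}$ is finite. Its order is divisible by $p$, so it is cyclic or dihedral, and has a unique subgroup of order $p$. This subgroup injects into the tame quotient, so Frobenius acts on it by squaring. But an element of order $p$ in $\mathrm{PGL}_2(\overline\Q_p)$ is conjugate to its square only if $2\equiv\pm1\pmod p$, a contradiction.
\end{proof}

\section{Hecke Operators I: A Trace Formula}

\subsection{Twist Classes}

Consider the cuspidal automorphic representations $\pi$ of $\mathrm{GL}_2$ over $K$, of parallel weight $2$ and with central character of finite order, such that at each finite place
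\[\pi_v=\pi_v^0\otimes(\chi_v\circ\det).\]
Here $\chi_v$ is any unitary character, and $\pi_v^0$ has trivial central character and is unramified for $v\ne\fp$ and Steinberg for $v=\fp$. Let $\Pi$ be the set of such $\pi$ up to twist by Hecke characters of finite order. The form in Lemma \ref{frey} gives an element of $\Pi$.

Let $\nu\in K$ be totally positive, and let $\fn$ be an odd integral ideal with $\nu\OK=\fa^2\fn$ for some fractional ideal $\fa$. Define
\[\lambda_\pi(\nu,\fn)=a_\fn(\pi^0)\prod_{v\nmid\infty}\chi_v(\nu),\]
where $a_\fn(\pi^0)$ is the eigenvalue of the usual Hecke operator $T_\fn$ on $\bigotimes_{v\mid\fn}\pi_v^0$. The pair $(\pi_v^0,\chi_v)$ is unique up to the unramified quadratic character, and this ambiguity cancels because $v(\nu)\equiv v(\fn)\pmod2$. Twisting $\pi$ has no effect, because $\nu$ is totally positive. The $\chi_v^2$ are the components of the central character, so $\prod_v\chi_v$ takes values $\pm1$ on $K^\times$. Hence $\lambda_\pi(\nu,\fn)$ is real and depends on $\nu$ only modulo squares. The Hecke relations give
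\begin{equation}\label{hecke}
\lambda(\nu_1,\fn_1)\lambda(\nu_2,\fn_2)=\sum_{\fd\mid\fn_1,\ \fd\mid\fn_2}n_\fd\,\lambda(\nu_1\nu_2,\fn_1\fn_2\fd^{-2}),\qquad b_\fq=\lambda(1,\fq^2)+n_\fq\geq0 .
\end{equation}

For a positive integer $m\mid2d$, write $m\OK=\fa_m^2$ and $w_m=\lambda(m,\OK)\in\{\pm1\}$. These signs are multiplicative in $m$, and $w_d=1$. They partition $\Pi$ into four subsets, which we call \emph{blocks}. Conjugation in $K/\Q$, denoted by a dash, acts on $\Pi$, with $\lambda_{\pi'}(\nu,\fn)=\lambda_\pi(\nu',\fn')$. In particular it preserves each block.

\subsection{The Formula}

Let $s\in\fa$ with $4\nu-s^2$ totally positive. Put $L=K(\sqrt{s^2-4\nu})$, let $\eta$ be the character of $L/K$, and write $(s^2-4\nu)\fa^{-2}=\fc^2\,\mathrm{disc}(L/K)$. Define
\[
H_s=(1-\eta(\fp))\,L(0,\eta),\qquad
F_s=\prod_{\fq^e\parallel\fc,\ \fq\neq\fp}\Bigl(1+(n_\fq-\eta(\fq))\frac{n_\fq^e-1}{n_\fq-1}\Bigr).
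\]
The following is a version, for the norm one group, of the trace formulae of Eichler \cite{Ei} and Shimizu \cite{Sh}. For $\nu=1$ and $\fn=\OK$ it is the classical genus formula (see \cite{Vo}).

\begin{theorem}\label{trace}
The set $\Pi$ is finite, the $\lambda_\pi(\nu,\fn)$ are algebraic integers, and
\[
t(\nu,\fn):=\sum_{\pi\in\Pi}\lambda_\pi(\nu,\fn)=\sum_{\fd\mid\fn}n_\fd+\frac{\epsilon}{2}\,\zeta_K(-1)-\frac14\sum_{\substack{s\in\fa\\ 4\nu-s^2\gg0}}H_sF_s,
\]
where $\epsilon=1$ if $\nu$ is a square in $K$, and $\epsilon=0$ otherwise.
\end{theorem}

\begin{proof}
Let $B$ be the quaternion algebra over $K$ ramified at $\fp$ and at one real place, and let $R$ be a maximal order. A superscript $1$ denotes elements of reduced norm $1$, and a hat denotes finite ad\`eles. Put $\Gamma=R^1/\{\pm1\}$, and let $X=\Gamma\backslash\mathcal H$ be the corresponding compact curve. The set $M=\{\alpha\in\fa R:\nrd\alpha=\nu\}$ defines a correspondence $T$ on $X$. By the norm theorem and strong approximation, $M/R^1=\widehat M/\widehat R^1$, so $T$ has degree $\sum_{\fd\mid\fn}n_\fd$.

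\emph{The eigenvalues of $T$.} Let $\mathcal S$ be the space of holomorphic weight $2$ automorphic forms on $B^\times$, of any level, which are invariant under $\widehat R^1$. A generic representation of $\mathrm{GL}_2(K_v)$ has a vector fixed by $\mathrm{SL}_2(\mathcal O_v)$ exactly when it is a twist of an unramified one, and the vector is then unique up to scalars. At $\fp$, invariance under $R_\fp^1=B_\fp^1$ singles out the characters of $B_\fp^\times$, which correspond to the twists of Steinberg. By the Jacquet--Langlands correspondence and multiplicity one, $\mathcal S$ is thus a direct sum of lines, one for each $\pi$ as in Section 3.1. Summation over $\widehat M/\widehat R^1$ acts on the line of $\pi$ by $\lambda_\pi(\nu,\fn)$.

Now take the level $\{u\in\widehat R^\times:\nrd u\equiv1\bmod N\}$, with $N$ so divisible that all units of $\OK$ congruent to $1$ modulo $N$ are squares. The components of the adelic Shimura curve are indexed by a ray class group, and the identity component is $X$. So restriction to $X$ identifies $S_2(\Gamma)$ with the quotient of $\mathcal S$ by the span of the forms $(\psi\circ\nrd-1)\varphi$, where $\varphi\in\mathcal S$ and $\psi$ is a Hecke character of finite order. Twisting permutes the lines freely, since a representation with a non-trivial self-twist is dihedral \cite{LL} and so is nowhere a twist of Steinberg. Therefore $S_2(\Gamma)$ has a basis indexed by $\Pi$, on which $T$ has eigenvalues $\lambda_\pi(\nu,\fn)$. These are algebraic integers because $T$ preserves $H_1(X,\Z)$.

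\emph{The fixed points of $T$.} The orbifold Euler characteristic of $X$ is $-\zeta_K(-1)(n_\fp-1)=-\zeta_K(-1)$ \cite[Ch.~IV]{Vi}, and $M$ contains scalars exactly when $\epsilon=1$. The Lefschetz formula gives
\begin{equation}\label{lef}
2\deg T-2t(\nu,\fn)=-\epsilon\,\zeta_K(-1)+\sum_{\tau\in X}\frac{\#\{\alpha\in M\setminus K:\alpha\tau=\tau\}}{2\,\#\Gamma_\tau}.
\end{equation}
A point $\tau$ which contributes is a CM point, fixed by the multiplicative group of a quadratic subfield $L\subset B$. We call $\Lambda=L\cap R$ its order; it is maximal at $\fp$. There are two $\alpha$ of trace $s$ fixing $\tau$ if $L\cong K(\sqrt{s^2-4\nu})$ and the conductor of $\Lambda$ divides $\fc$, and none otherwise. So the sum in \eqref{lef} equals $\sum_s\sum_\Lambda m(\Lambda)$. Here $\Lambda$ runs over the orders of odd conductor dividing $\fc$, and $m(\Lambda)$ is the sum of $1/\#\Gamma_\tau$ over the points with order $\Lambda$.

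By Eichler's theorem on optimal embeddings \cite[Ch.~III, \S5]{Vi}, the adelic curve of level $\widehat R^\times$ has $(1-\eta(\fp))h(\Lambda)$ points with order $\Lambda$, each with stabiliser $\Lambda^\times/\OK^\times$. They are equally distributed among its $h_K^+$ components. Indeed, they are permuted by $\widehat L^\times$ and by a uniformiser of $B_\fp$, and when $\eta(\fp)\ne1$ the norms of these elements generate the narrow class group. The curve $X$ covers one component with degree $h_K^+/h_K$. If $\Lambda$ has conductor $\fd$, the class number formula now gives
\[
m(\Lambda)=\frac{(1-\eta(\fp))\,h(\Lambda)}{h_K\,[\Lambda^\times:\OK^\times]}=\frac{H_s}{2}\,n_\fd\prod_{\fq\mid\fd}\Bigl(1-\frac{\eta(\fq)}{n_\fq}\Bigr).
\]
The sum over $\fd$ is $H_sF_s/2$, and the theorem follows from \eqref{lef}.
\end{proof}

We use only pairs $(\nu,\fn)$ for which every field $L$ is biquadratic. Each $H_s$ is then computed from two imaginary quadratic class numbers. All the traces needed below, with their individual terms, are in Table 2 of the appendix.

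\section{Hecke Operators II: Eliminating the Newforms}

We show that no element of $\Pi$ satisfies the congruences of Lemma \ref{frey} with $p\geq17$. This proves Theorem \ref{thm1} for $d=39,70,78,95$.

We write $t(\nu,n)$ for $t(\nu,n\OK)$, and similarly for $\lambda$. Since $\lambda(m\nu,\fn)=w_m\lambda(\nu,\fn)$, the sum of $\lambda(\nu,\fn)$ over the block with signs $(w_2,w_m)$ is
\begin{equation}\label{block}
\tfrac14\bigl(t(\nu,\fn)+w_2\,t(2\nu,\fn)+w_m\,t(m\nu,\fn)+w_2w_m\,t(2m\nu,\fn)\bigr).
\end{equation}
We take $m=3$ for $d=78$ and $m=5$ for $d=70,95$. Recall that first arguments matter only modulo squares of $K$.

\subsection{The Case $d=39$}

Here $3\OK=\fq^2$; put $b=b_\fq$. As $t(1,1)=2$ and $t(2,1)=0$, there are two classes, one for each value of $w_2$. Also $\sum(b-3)=t(9,3)=6$ and $\sum w_2(b-3)=t(18,3)=10$. So the values of $b$ are $11$ and $1$. In neither case does $b(16-b)$ have a prime factor $p\geq17$.

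\subsection{The Case $d=78$}

Again $3\OK=\fq^2$ and $b=b_\fq$. From \eqref{block} we obtain the following.
\[
\begin{array}{c|cccc}
(w_2,w_3)&(+,+)&(-,+)&(+,-)&(-,-)\\\hline
\text{size}&1&1&2&2\\
\sum b&1&1&14&6
\end{array}
\]
By \eqref{hecke}, $\lambda(1,\fq^4)=b^2-9b+9$, which equals $1$ on the first two blocks. Let $U,V$ be its sums over the last two. Then
\[2-U-V=t(27,9)=30,\qquad V-U=t(54,9)=-8,\]
so $U=-10$ and $V=-18$. The sums of $b^2$ over these blocks are therefore $98$ and $18$, and the values of $b$ are $7,7$ and $3,3$. Thus $b\in\{1,3,7\}$ throughout $\Pi$, and $b(16-b)$ has no prime factor $p\geq 17$.

\subsection{The Case $d=70$}

Here $3\OK=\fl\fl'$ with $\fl=(3,1-\sqrt{70})$, and $w_7=w_2w_5$. Put $x=b_\fl$, $y=b_{\fl'}$ and $c=\lambda(3,3)$. By \eqref{hecke}, $c^2=xy$ and $\lambda(9,9)=(x-3)(y-3)$. Conjugation fixes $c$ and interchanges $x$ and $y$. We find:
\[
\begin{array}{c|cccc}
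(w_2,w_5)&(+,+)&(+,-)&(-,+)&(-,-)\\\hline
\text{size}&2&2&2&3\\
\sum x&13&7&7&11\\
\sum c&-10&-6&-2&-4
\end{array}
\]
If $\pi=\pi'$, then $c=\pm x$. If this held throughout a block, then $\sum c$ and $\sum x$ would have the same parity, which they do not. So every block contains a pair $\pi\ne\pi'$. On the first three blocks, $(c,x+y)$ is therefore $(-5,13)$, $(-3,7)$ and $(-1,7)$.

Over all of $\Pi$ we have $\sum x=\sum y=38$, so $t(9,9)=-55$ gives $\sum c^2=92$. The last block contributes $92-70=22$. Its values $c,c,c_0$ satisfy $2c+c_0=-4$ and $2c^2+c_0^2=22$, so $c=-3$ or $1/3$. By integrality $c=-3$ and $c_0=2$. The self-conjugate class then has $x=y=2$, since $x\geq0$. Hence $(c,x+y)=(-3,9)$ or $(2,4)$ on this block.

In no case does $p$ divide $c$, so Lemma \ref{frey} forces $x\equiv y\equiv16$. Then $p$ divides both $256-c^2$ and $32-(x+y)$. The five greatest common divisors are $1,1,5,1,28$, a contradiction.

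\subsection{The Case $d=95$}

Here $3$ is inert. Put $c=\lambda(3,3)$, so that
\[b_{3\OK}=c^2,\qquad\lambda(9,9)=c^2-9,\qquad\lambda(27,27)=c^3-18c.\]
Conjugation fixes $c$. The prime $\fq$ above $5$ has the totally positive generator $\theta=10+\sqrt{95}$; put $u=\lambda(\theta,\fq)$. Then $u^2=\lambda(25,5)+5$, and we find:
\[
\begin{array}{c|cccc}
(w_2,w_5)&(+,+)&(+,-)&(-,+)&(-,-)\\\hline
\text{size}&2&3&3&2\\
\sum c&-6&-7&-1&-2\\
\sum u^2&8&32&4&12
\end{array}
\]
Since $\theta\theta'=5$, conjugation multiplies $u$ by $w_5$. A self-conjugate class with $w_5=-1$ therefore has $u=0$. It follows that the blocks $(+,-)$ and $(-,-)$ each contain a pair $\pi\neq\pi'$.

On $(-,-)$ the values of $c$ are thus $-1,-1$, and $\sum(c^2-9)=-16$. We know that $t(9,9)=-32$, $t(18,9)=32$ and $t(45,9)=0$, so \eqref{block} forces $t(90,9)=0$. Applying \eqref{block} to the other blocks, we obtain $\sum c^2=18,27,11$ on $(+,+)$, $(+,-)$, $(-,+)$ respectively.

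On $(+,+)$ the values are therefore $-3,-3$. On $(+,-)$ they are $c,c,c_0$ with $2c+c_0=-7$ and $2c^2+c_0^2=27$. So $c=-1$ or $-11/3$, and by integrality the values are $-1,-1,-5$. The seven classes found so far contribute $87$ to $t(27,27)=80$. On $(-,+)$ we thus have
\[\textstyle\sum c=-1,\qquad\sum c^2=11,\qquad\sum c^3=-25,\]
and the values are $1,1,-3$.

In every case $c$ is an odd integer with $|c|\le5$. Lemma \ref{frey} requires $c\equiv\pm2,\pm6$ or $\pm10\pmod p$, which is impossible for $p\geq17$.

\begin{remark}
The appendix of \cite{MJ} provides a check on the block sizes. For $d=39,70,78,95$ the fundamental unit is $m=3,5,3,5$ times a square. The classes with $w_m=1$ are those containing a newform of level $\fp$, and each contains $h_K^+=4$ of them. Table 2 gives $1,4,2,5$ such classes, in agreement with the dimensions $4,16,8,20$ listed there.
\end{remark}

\section{Regular Primes}

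The four exponents left in \cite[Theorem 2]{MJ} divide the class number of $K(\zeta_p)$, so the criterion of Hao and Parry \cite{HP} does not apply to them. We work instead with the sum of a solution and its conjugate, for which only the class number of $\Q(\zeta_p)$ matters.

\begin{proposition}\label{reg}
Let $K$ be a quadratic field in which $2$ is not inert, and let $p\geq7$ be a regular prime with $2^{p-1}\not\equiv1\pmod{p^2}$. Then \eqref{fp} has no solution.
\end{proposition}

The primes $17,23,31$ satisfy these conditions, and $2$ is not inert for $d=34,55,86,97$. So the proposition completes the proof of Theorem \ref{thm1}.

Put $\zeta=\zeta_p$, $\ell=1-\zeta$ and $F=\Q(\zeta)$, and fix an embedding $\overline\Q\subset\overline\Q_p$, with $v(p)=1$. Suppose that \eqref{fp} has a solution. Let $P_i=(a_i:b_i:c_i)$, for $i=1,2$, be this point and its conjugate. Modulo a prime above $2$ or $p$, each $P_i$ reduces to a point of the line $a+b+c=0$. We call a point with $abc=0$ a \emph{cusp}. The first step adapts arguments of Kummer and Furtw\"angler.

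\begin{lemma}\label{cusps}
Both $P_1$ and $P_2$ reduce to cusps modulo $p$.
\end{lemma}

\begin{proof}
Let $f\in\Z[T]$ be a primitive polynomial proportional to $(a_1+b_1T)(a_2+b_2T)$. At a prime not above $p$, scale $a_i,b_i$ to be integral and coprime. The factors $a_i+\zeta^kb_i$ of $-c_i^p$ are then pairwise coprime, so their valuations are multiples of $p$. By Gauss's lemma and regularity, $f(\zeta)$ is the product of a unit, a power of $\ell$ and a $p$th power. A unit of $F$ divided by its complex conjugate is a root of unity. Hence
\begin{equation}\label{kummer}
f(\zeta)=\zeta^j\gamma^pf(\zeta^{-1})\qquad\text{for some } j\in\Z \text{ and } \gamma\in F \text{ with }\gamma\overline\gamma=1.
\end{equation}
Now $\gamma\equiv\pm1\pmod\ell$, so $\gamma^p\equiv\pm1\pmod p$. Thus $f(T)\mp T^jf(T^{-1})$ is a scalar multiple of $1+T+\dots+T^{p-1}$ in $\F_p[T]/(T^p-1)$. It has at most six terms, so it is zero. As $\deg f\le2$, it follows that the multiset of non-zero roots of $f$ modulo $p$ is stable under inversion.

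This holds for every ordering of the coordinates. The non-cuspidal reductions of $P_1,P_2$ therefore form a set stable under $S_3$. Suppose it is non-empty. The only orbit of size at most $2$ on the line is that of $(1:\zeta_3:\zeta_3^2)$. So, for every ordering, $f$ is proportional to $1-T+T^2$ modulo $p$, and $j\equiv2\pmod p$.

Modulo a prime above $2$, both points are defined over $\F_2$ and so are cusps. Order the coordinates so that $b_1\equiv0$ and $a_2\not\equiv0$ there. Then $f\equiv1$ or $1+T\pmod2$, so $f(\zeta)/f(\zeta^{-1})\equiv1$ or $\zeta\pmod 2$. By \eqref{kummer}, $\zeta$ is a $p$th power in the residue fields of $F$ above $2$. This gives $p^2\mid2^{p-1}-1$, a contradiction.
\end{proof}

The second step uses the Fermat quotients studied by Faddeev \cite{Fa} and by Gross and Rohrlich \cite{GR}. It is an analogue, for divisors of degree $2$, of McCallum's proof \cite{Mc} of the second case over $\Q$ by Chabauty's method.

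\begin{proof}[Proof of Proposition \ref{reg}]
Write $P_i=(x_i,y_i)$ on $x^p+y^p=1$. By Lemma \ref{cusps}, after permuting coordinates we are in one of two cases.
\begin{enumerate}
\item[(a)] $v(x_1),v(x_2)>0$. Put $(s_1,s_2,s_3)=(x_1+x_2,\ x_1^2+x_2^2,\ 0)$.
\item[(b)] $v(x_1),v(y_2)>0$, so that $p$ splits in $K$. Put $(s_1,s_2,s_3)=(x_1,0,y_2)$.
\end{enumerate}
The $s_i$ lie in $p\Z_p$ and are not all zero. Let $\mu=\min v(s_i)\geq1$ and $\alpha_i=s_i/p^\mu$. Choose $r\in\{1,2\}$ such that
\[\beta=\alpha_1+(2r+1)\alpha_2-r^{-2}\alpha_3\]
is a $p$-adic unit. This is possible because $\alpha_2=0$ or $\alpha_3=0$. Let $\bar r$ be a positive integer with $r\bar r\equiv1\pmod p$.

\emph{The quotient curve.} Let $C$ be the smooth projective curve $w^p=t(1-t)^r$, and let $J$ be its Jacobian. It has good reduction away from $p$, and the automorphism $[\zeta]:w\mapsto\zeta w$ gives it complex multiplication by $\Z[\zeta]$. The map $(x,y)\mapsto(x^p,xy^r)$ makes the Fermat curve an \'etale $\mu_p$-cover of $C$, given by $y^p=1-t$. The points $Q_0,Q_1\in C$ with $t=0,1$ lift to rational points. So the cover is the pullback of an isogeny $\phi:A\to J$ over $\Q$ with kernel $\mu_p$. Put $k=\Q_p(\zeta)$. The connecting map
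\[\delta:J(k)\to k^\times/k^{\times p}\]
of $\phi$ evaluates $1-t$ on divisors, with $Q_0$ and $Q_1$ contributing $1$.

At $Q_0$ we use the parameter $z=w$. At $Q_1$ we use $z=x^{\bar r}y$, a function on $C$ with $z^p=(1-t)t^{\bar r}$. The automorphism $[\zeta]$ multiplies these by $\zeta$ and $\zeta^{\bar r}$. In both cases $t\in\Z_p[[z^p]]$, so $z$ parametrises a disc $v(z)>0$. The regular differentials have a basis of the form $w^jt^e(1-t)^{e'}dt$ with $p\nmid j$. As $J$ has potentially good reduction, they may be integrated termwise on each disc. The logarithm of $J$ is therefore given by
\[\log(P-Q_i)=\sum_{m\geq1}e_{i,m}\,z(P)^m,\]
where the vectors $e_{i,m}\in\mathrm{Lie}(J/\Q_p)$ are bounded, and vanish when $p\mid m$. Let $\mathcal L$ be their span over $\Z_p[\zeta]$.

\emph{Local points.} For $u\in\ell\Z_p[\zeta]$ and $p\nmid m$, let $Z_i(m,u)\in J(k)$ be the divisor $z^m=u$ in the disc at $Q_i$, minus $mQ_i$. Then
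\[\log Z_i(m,u)\equiv mu\,e_{i,m}\pmod{u^2\mathcal L}.\]
Near $Q_1$ we may compute $\delta$ using $t^{-\bar r}$ in place of $1-t$. Thus $\delta(Z_i(m,u))$ is represented by a series in $1+u^p\Z_p[[u^p]]$, and it is trivial when $\ell^2\mid u$. Since $\ker\delta$ is compact, successive approximation gives
\begin{equation}\label{ker}
\ell^2\mathcal L\subseteq\log(\ker\delta).
\end{equation}
We have $t=z^p+rz^{2p}+\cdots$ at $Q_0$ and $t=1-z^p+\cdots$ at $Q_1$. So, modulo $u^{2p}$,
\[\delta Z_0(1,u)\equiv1-u^p,\qquad\delta Z_0(2,u)\equiv1-(2r+1)u^p,\qquad\delta Z_1(1,u)\equiv1+\bar ru^p.\]

\emph{The global point.} Let $D\in J(\Q)$ be the image of $P_1+P_2$, minus $2Q_0$ in case (a) and minus $Q_0+Q_1$ in case (b). In case (a), the elementary symmetric functions of $x_1,x_2$ have valuation at least $\mu$, so $v(x_i)\geq\mu/2$. A quadratic extension of $\Q_p$ does not contain $\zeta$, so $v(y_i-1)=pv(x_i)-1$. It follows that $z(P_1)^m+z(P_2)^m$, which lies in $\Q_p$, is congruent modulo $p^{\mu+1}$ to $s_m$ for $m=1,2$, and to $0$ for $m\geq3$. In case (b), $z(P_1)\equiv s_1$ and $z(P_2)\equiv s_3\pmod{p^{\mu+1}}$. In both cases the point $D^*=D-[\zeta]D\in J(F)$ satisfies
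\[p^{-\mu}\log D^*\equiv\ell\,(\alpha_1e_{0,1}+2\alpha_2e_{0,2}+\bar r\alpha_3e_{1,1})\pmod{\ell^2\mathcal L}.\]
By \eqref{ker}, there is a point
\[D_1\in Z_0(1,\ell\alpha_1)+Z_0(2,\ell\alpha_2)+Z_1(1,\ell\bar r\alpha_3)+\ker\delta\]
such that $p^\mu D_1-D^*$ is torsion. After changing $D_1$ by a torsion point of order prime to $p$, we have $p^ND_1\in J(F)$ for some $N$. Moreover, $\delta(D_1)$ is represented by a unit congruent to $1-\beta\ell^p$ modulo $\ell^{p+1}$. Since $(1+\ell Y)^p\equiv1+\ell^p(Y^p-Y)\pmod{\ell^{p+1}}$, the $p$th root of this unit generates the unramified extension of $k$ of degree $p$. So a point $D_2\in\phi^{-1}(D_1)$ is fixed by inertia at $\ell$, but is not defined over $k$.

Let $F'$ be generated over $F$ by the fibre of $p^N\phi$ above $p^ND_1$; this fibre contains $D_2$. The extension $F'/F$ is Galois and unramified away from $p$. It is a $p$-extension, because $T_pJ$ has rank one over $\Z_p[\zeta]$ and the kernel of $1-[\zeta]$ is generated by the rational point $Q_1-Q_0$. If inertia at $\ell$ were a proper subgroup of $\mathrm{Gal}(F'/F)$, it would lie in a normal subgroup of index $p$. Then $F$ would have an unramified cyclic extension of degree $p$, contrary to regularity. Hence $D_2$ is defined over $F$, a contradiction.
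\end{proof}

\section{Exponents Divisible by Three}

We use the classical description of quadratic points on the Fermat cubic, together with the following result. Serre deduced it from his modularity conjecture, and it is unconditional by the work of Ribet and Wiles.

\begin{theorem}[Serre {\cite[\S4.3]{Se}}]\label{serre}
Let $p\geq11$ be prime and $e\geq0$. The equation $a^p+b^p+3^ec^p=0$ has no solutions in non-zero integers.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm2}]
As the exponents $5,6,7,9$ are known, we may take $n=3p$ with $p\geq11$ prime. A non-trivial solution gives a point $P=(a^p:b^p:c^p)$, with $abc\neq0$, on the cubic $X^3+Y^3+Z^3=0$. The only rational points of this cubic are the three with $XYZ=0$. So $P$ is not rational, and the line through $P$ and its conjugate passes through one of these three points. We may assume it is $(1:-1:0)$.

Put $X=-(a/c)^p$ and $Y=-(b/c)^p$. Then $S=X+Y$ is rational, and $S^3-3SXY=1$. Hence $S\ne0$ and $XY\in\Q$. As $XY$ is a $p$th power in $K$, taking norms shows that $XY=u^p$ with $u\in\Q^\times$. Thus
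\[S^3-1=3Su^p.\]
Let $q\ne3$ be prime. If $v_q(S)>0$ then $v_q(S)=-pv_q(u)$, and if $v_q(S)<0$ then $2v_q(S)=pv_q(u)$. So each of the three terms is a power of $3$ times a $p$th power. Two of them have the same $3$-adic valuation, and that of the third is no smaller. Dividing by one of these two and clearing denominators contradicts Theorem \ref{serre}.
\end{proof}

\section*{Appendix}

Siegel's formula $\zeta_K(-1)=\frac1{60}\sum_{j\in\Z,\ j^2<d}\sigma_1(d-j^2)$ gives
\[\zeta_K(-1)=\tfrac{26}3,\ \tfrac{67}3,\ 23,\ \tfrac{86}3\qquad\text{for }d=39,\ 70,\ 78,\ 95.\]

Let $h(N)$ be the class number of $\Q(\sqrt{-N})$ divided by half its number of roots of unity. If $L=K(\sqrt{-N})$, then
\[H_s=(1-\eta(\fp))\cdot h(N)\cdot h(Nd).\]
Table 1 lists these three factors, in this order. Let $\fq$ lie above a prime $q\mid2d$. If one of the two imaginary quadratic subfields of $L$ has discriminant $\Delta$ prime to $q$, then $\eta(\fq)$ is the Kronecker symbol $(\Delta/q)$. Otherwise $\eta(\fq)=0$.

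\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|>{\raggedright\arraybackslash}p{10.3cm}|l|}\hline
$d$&$N$: factors of $H_s$&$N$ with $H_s=0$\\\hline\hline
39&$2$: $1\cdot1\cdot4$;\quad $3$: $2\cdot\frac13\cdot2$&$1$\\\hline
70&$1$: $1\cdot\frac12\cdot4$;\quad $2$ or $35$: $2\cdot1\cdot2$;\quad $3$: $2\cdot\frac13\cdot8$;\quad $5$ or $14$: $1\cdot2\cdot4$;\newline $6$: $1\cdot2\cdot8$;\quad $11$: $2\cdot1\cdot32$;\quad $21$: $1\cdot4\cdot4$&$7,15$\\\hline
78&$1$: $1\cdot\frac12\cdot4$;\quad $3$: $2\cdot\frac13\cdot6$;\quad $5$: $1\cdot2\cdot16$;\quad $6$: $1\cdot2\cdot2$;\newline $11$: $2\cdot1\cdot16$;\quad $30$: $1\cdot4\cdot8$;\quad $138$: $2\cdot8\cdot8$&$2$\\\hline
95&$2$: $1\cdot1\cdot4$;\quad $3$: $2\cdot\frac13\cdot16$;\quad $5$ or $19$: $2\cdot2\cdot1$;\quad $6$: $1\cdot2\cdot16$;\newline $10$: $1\cdot2\cdot6$;\quad $11$: $2\cdot1\cdot16$;\quad $13$: $2\cdot2\cdot12$;\quad $14$: $1\cdot4\cdot24$;\newline $26$: $1\cdot6\cdot32$;\quad $30$: $1\cdot4\cdot8$;\quad $35$: $2\cdot2\cdot4$;\quad $59$: $2\cdot3\cdot32$;\newline $83$: $2\cdot3\cdot40$;\quad $85$: $2\cdot4\cdot4$;\quad $107$: $2\cdot3\cdot48$;\quad $155$: $2\cdot4\cdot16$&$1,15,17,23$\\\hline
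\end{tabular}

\smallskip Table 1: Class numbers
\end{center}

Table 2 lists one $s$ from each pair $\pm s$, so the terms with $s\ne0$ count twice. A product is to be read as $H_s\cdot F_s$, and the factor $F_s$ is omitted when it is $1$ or when $H_s=0$. For $\fn=n\OK$ we have $\fa=\fa_{\nu/n}$. For $d=70$ and $\fn=\fl^2$ we have
\[\fa=\{(i+j\sqrt{70})/3:\ i,j\in\Z,\ \nu\mid i,\ i\equiv j\bmod3\}.\]
The two irrational values of $s$ in those rows both give $L=K(\sqrt{-35})$, because
\[\Bigl(\frac{\sqrt{70}-5}3\Bigr)^2-20=-\frac{5}{63}\bigl(7+\sqrt{70}\bigr)^2,\qquad
\Bigl(\frac{\sqrt{70}+7}3\Bigr)^2-28=-\frac{7}{45}\bigl(5-\sqrt{70}\bigr)^2.\]

\begingroup\small
\renewcommand{\arraystretch}{1.3}
\begin{longtable}{|c|c|c|l|l|r|}\hline
$d$&$\fn$&$\nu$&$s$&$H_s\cdot F_s$&$t(\nu,\fn)$\\\hline\hline\endhead
39&1&1&$0,1$&$0,\ \frac43\cdot5$&$2$\\
&&2&$0,2$&$4,\ 0$&$0$\\
&&3&$0,3$&$\frac43,\ \frac43$&$0$\\\cline{2-6}
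&3&9&$0,3$&$0,\ \frac43\cdot17$&$6$\\
&&18&$0,6$&$4\cdot3,\ 0$&$10$\\\hline
70&1&1&$0,1$&$2,\ \frac{16}3$&$9$\\
&&2&$0,2$&$4,\ 2$&$-1$\\
&&5&$0$&$8$&$-1$\\
&&7&$0$&$0$&$1$\\\cline{2-6}
&$\fl^2$&1&$0,1$&$2\cdot5,\ \frac{16}3\cdot4$&$11$\\
&&2&$0,2$&$4\cdot3,\ 2\cdot5$&$5$\\
&&5&$0,(\sqrt{70}-5)/3$&$8\cdot3,\ 4$&$5$\\
&&7&$0,(\sqrt{70}+7)/3$&$0,\ 4\cdot3$&$7$\\\cline{2-6}
&3&3&$0,1,2,3$&$\frac{16}3,\ 64,\ 4,\ \frac{16}3$&$-22$\\
&&6&$0,2,4$&$16,\ 8\cdot5,\ 4$&$-10$\\
&&15&$0,5$&$0,\ 4\cdot9$&$-2$\\
&&21&$0,7,\sqrt{70}$&$16,\ 4\cdot7,\ 8$&$-6$\\\cline{2-6}
&9&9&$0,1,\dots,5$&$2\cdot25,\ 4\cdot63,\ 4,\ \frac{16}3\cdot16,\ 8\cdot5,\ 64$&$-55$\\\hline
78&1&1&$0,1$&$2,\ 4\cdot3$&$6$\\
&&2&$0,2$&$0,\ 2$&$0$\\
&&3&$0,3$&$4,\ 4$&$-2$\\
&&6&$0$&$4$&$0$\\\cline{2-6}
&3&3&$0,1,2,3$&$4\cdot3,\ 32,\ 0,\ 4\cdot3$&$-12$\\
&&6&$0,2,4$&$4\cdot5,\ 32,\ 0$&$-8$\\
&&9&$0,3$&$2\cdot5,\ 4\cdot9$&$4$\\
&&18&$0,6$&$0,\ 2\cdot5$&$8$\\\cline{2-6}
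&9&27&$0,3,6,9,\sqrt{78}$&$4\cdot9,\ 32\cdot3,\ 0,\ 4\cdot9,\ 32$&$30$\\
&&54&$0,6,12,\sqrt{78}$&$4\cdot17,\ 32\cdot3,\ 0,\ 128$&$-8$\\\hline
95&1&1&$0,1$&$0,\ \frac{32}3$&$10$\\
&&2&$0,2$&$4,\ 0$&$0$\\
&&5&$0$&$4$&$0$\\
&&10&$0$&$12$&$-2$\\\cline{2-6}
&3&3&$0,1,2,3$&$\frac{32}3,\ 32,\ 4,\ \frac{32}3$&$-16$\\
&&6&$0,2,4$&$32,\ 4\cdot5,\ 4$&$-10$\\
&&15&$0,5$&$0,\ 16$&$2$\\
&&30&$0,10$&$32,\ 4$&$0$\\\cline{2-6}
&5&5&$0,1,\dots,4$&$4\cdot5,\ 4\cdot21,\ 0,\ 32,\ 0$&$-32$\\
&&10&$0,2,4,6$&$12\cdot7,\ 0,\ 32,\ 0$&$-6$\\
&&25&$0,5,\sqrt{95}$&$0,\ \frac{32}3\cdot7,\ 4$&$6$\\
&&50&$0,10$&$4\cdot7,\ 0$&$24$\\\cline{2-6}
&9&9&$0,1,\dots,5$&$0,\ 16\cdot7,\ 4,\ \frac{32}3\cdot10,\ 4\cdot5,\ 32$&$-32$\\
&&18&$0,2,4,6,8$&$4\cdot9,\ 0,\ 96,\ 0,\ 4$&$32$\\
&&45&$0,5,10,\sqrt{95}$&$4\cdot9,\ 128,\ 4,\ 32$&$0$\\\cline{2-6}
&27&27&$0,1,\dots,5,$&$\frac{32}3\cdot10,\ 288,\ 192,\ 32\cdot9,\ 0,\ 240,$&$80$\\*
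&&&$6,7,\dots,10,\sqrt{95}$&$4\cdot9,\ 192,\ 32,\ \frac{32}3\cdot10,\ 4,\ 48$&\\\hline
\end{longtable}
\begin{center}Table 2: Traces\end{center}
\endgroup

\end{document}
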